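\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\def\cc{{\curvearrowright}}
\def\CInd{\textnormal{CInd}}
\def\N{{\mathbb N}}

\begin{document}
\title{On co-induction without the Rohlin Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short, self-contained proof of a theorem of Bowen and Tucker-Drob: if $H$ is a normal subgroup of a countable group $G$ and $G/H$ is amenable, then every probability-measure-preserving action $a$ of $G$ is weakly contained in $\CInd_H^G(a|H)\times b_G$, where $b_G$ is the lift to $G$ of any free action of $G/H$. The Rohlin Lemma for amenable groups is replaced by one F\o lner set and an average over the orderings of a finite set. When the second factor is the Bernoulli shift over $G/H$, the argument does not need $H$ to be normal. This has an application to property MD.
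\end{abstract}

\noindent
{\bf Keywords}: co-induction, weak containment, F\o lner set, MD\\
{\bf MSC}: 37A15, 37A35

\section{Introduction}\label{sec:intro}

The standard tool for studying a free action of an amenable group is the Rohlin Lemma of Ornstein and Weiss \cite{OW80}, which nearly fills the space with disjoint towers built from F\o lner sets of many different scales. Bowen and Tucker-Drob \cite{BTD13} applied it to a question of Kechris on weak containment and co-induction. We show that their theorem needs much less. The towers may overlap, and a single F\o lner set is enough.

We first fix terminology. Groups are countable, and actions on probability spaces are probability-measure-preserving (p.m.p.) Borel actions on standard spaces. Given $G\cc^a(X,\mu)$, an {\em observable} is a measurable function $\phi:X\to\N$. For finite $F\subset G$ we put $\phi^F(x)=(\phi(a(f)x))_{f\in F}\in\N^F$. Following Kechris \cite{Ke10}, we call $a$ {\em weakly contained} in $G\cc^b(Y,\nu)$, and write $a\prec b$, when for all $\phi$, $F$ and $\epsilon>0$ some observable $\psi$ on $Y$ satisfies
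\begin{equation}\label{eq:wc}
\|\phi^F_*\mu-\psi^F_*\nu\|_1\le\epsilon .
\end{equation}

Next let $H<G$ and $H\cc^c(X,\mu)$. The {\em co-induced action} $\CInd_H^G(c)$ is the action $(fz)(g)=z(f^{-1}g)$ of $G$ on
$$Z=\{z\in X^G:~z(gh)=c(h^{-1})z(g)\textrm{ for all }g\in G,\ h\in H\}.$$
Its invariant measure $\zeta$ is the one under which each $z(g)$ has law $\mu$ and the restrictions of $z$ to the different cosets $gH$ are independent. The action of $G$ on $G/H$ is {\em amenable} if it satisfies F\o lner's condition: for all finite $F\subset G$ and $\epsilon>0$ there is a nonempty finite $K\subset G/H$ with $|K\triangle fK|\le\epsilon|K|$ for all $f\in F$. For normal $H$ this says that the group $G/H$ is amenable.

The question of Kechris \cite[Problem A.4]{Ke12} is this.

\begin{problem}\label{prob}
If $G\cc G/H$ is amenable, does $a\prec\CInd_H^G(a|H)$ hold for all p.m.p. actions $a$ of $G$ on a non-atomic space?
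\end{problem}

The main theorem of \cite{BTD13} gives a positive answer for normal subgroups, up to an auxiliary factor.

\begin{thm}[Bowen and Tucker-Drob]\label{thm:main}
Suppose $H\vartriangleleft G$ and $G/H$ is amenable. Fix a free p.m.p. action $b$ of $G/H$, and write $b_G$ for its composition with $G\to G/H$. Then every p.m.p. action $a$ of $G$ satisfies
$$a\prec\CInd_H^G(a|H)\times b_G .$$
\end{thm}

In \cite{BTD13} it is also assumed that $G/H$ is infinite and that $a$ acts on a non-atomic space. We need neither assumption. Our proof occupies sections \ref{sec:J} and \ref{sec:main}. These can be read on their own, and they use nothing about amenability beyond F\o lner's condition.

As in \cite{BTD13}, the plan is to find an almost equivariant map $J$ from the space of $b$ to $G/H$, and then to read a point of $Z$ at the coset chosen by $J$. The second step is easy, and we take it from \cite{BTD13}. The difficulty lies in the first step, for which that paper quotes Ollagnier's form of the Rohlin Lemma \cite[Corollary 8.3.12]{Ol85}. One could instead quote hyperfiniteness of the orbit relation, of which Marks \cite{Ma} has given a short proof. Here $J$ is given by a formula. We color the space with finitely many colors, order the colors at random, and let $J(y)$ be the element $k$ of a F\o lner set for which $k^{-1}y$ has the least color. No packing, iteration or exhaustion is involved.

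The ingredients of this formula are known. That two nearly equal finite sets usually have the same minimum in a random order is Broder's min-hash principle \cite{Br97}. Randomly placed F\o lner sets appear in \cite{BLPS99}, and Ab\'ert and Weiss \cite{AW13} imitate independent labels in a free action by randomly labeling a fine partition. The closest construction we know is that of Elek and Tim\'ar \cite[section 4.1]{ET26}, who use a coloring and a randomized selection to obtain random finite clopen tilings from topological amenability. Our contribution is to observe that this device proves Theorem \ref{thm:main} directly.

The device also works on coset spaces that are not groups. Let $\tau_G$ be the trivial action of $G$ on $[0,1]$ with Lebesgue measure. For normal subgroups of infinite index, the next result is \cite[Corollary 5.1]{BTD13}.

\begin{thm}\label{thm:coam}
Let $H$ be any subgroup of $G$ such that $G\cc G/H$ is amenable. Then every p.m.p. action $a$ of $G$ satisfies $a\prec\CInd_H^G((a\times\tau_G)|H)$.
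\end{thm}

We do not settle Problem \ref{prob} itself, but the extra factor does no harm in the application that motivated it. Call an action {\em finite} if some finite-index subgroup acts trivially. Call $a$ a {\em limit of finite actions} if for all $\phi$, $F$ and $\epsilon>0$, inequality (\ref{eq:wc}) holds for some finite action $b$ and some observable $\psi$. A residually finite group has {\em property MD} \cite{Ke12} if each of its p.m.p. actions is a limit of finite actions.

\begin{thm}\label{thm:md}
Let $G$ be residually finite and let $H<G$ be such that $G\cc G/H$ is amenable. Suppose that every finite-index subgroup of $H$ is closed in the profinite topology of $G$. If $H$ has MD, then so does $G$.
\end{thm}

For normal subgroups, results of this kind are \cite[Theorem 1.4]{BTD13}, which was conjectured by Kechris (see Remark \ref{rem:md}), and those of Fournier-Facio and Willett \cite[Appendix A]{FW26}. Our deduction of Theorem \ref{thm:md} follows the scheme of Kechris, which is modeled on the work of Lubotzky and Shalom on representations \cite{LS04}.

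\section{Finite actions and proof of Theorem \ref{thm:md}}\label{sec:md}

This section is not used in the later ones. It relies on one outside fact \cite[Proposition A.1]{Ke12}: if $c\prec d$ are p.m.p. actions of $H<G$ on non-atomic spaces, then $\CInd_H^G(c)\prec\CInd_H^G(d)$.

\begin{proof}[Proof of Theorem \ref{thm:md} from Theorem \ref{thm:coam}]
Fix a p.m.p. action $a$ of $G$. Weak containment can be tested on countably many triples $(\phi,F,\epsilon)$. So MD provides finite actions $c_1=\tau_H,c_2,c_3,\dots$ of $H$ with $(a\times\tau_G)|H\prec\prod_ic_i$. By Theorem \ref{thm:coam} and the fact just quoted, $a\prec\CInd_H^G(\prod_ic_i)$. It remains to see that this last action is a limit of finite actions.

Fix a finite $F\subset G$ and an observable $\phi$. After changing $\phi$ on a set of arbitrarily small measure, we may regard it as an observable for $\CInd_H^G(c)$, where $c=c_1\times\cdots\times c_n$, and assume that $\phi(z)$ depends only on the restriction of $z$ to a finite set $D\subset G$. Then $\phi^F(z)$ depends only on the restriction of $z$ to $E=F^{-1}D$.

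The kernel $H_0$ of $c$ has finite index in $H$. Since $H_0$ and $H$ are closed, there is a finite-index subgroup $M\vartriangleleft G$ such that $H_0M$ misses a set of representatives of the nontrivial cosets in $H/H_0$, and $HM$ misses $E^{-1}E\setminus H$. The first condition gives $H\cap M\subset H_0$, so $c'(hm)=c(h)$ defines an action $c'$ of $HM$. The action $\CInd_{HM}^G(c')$ is finite, because for $m\in M$ we have
$$(mz)(g)=z(g\cdot g^{-1}m^{-1}g)=c'(g^{-1}mg)z(g)=z(g).$$
By the second condition, two elements of $E$ lie in the same coset of $HM$ exactly when they lie in the same coset of $H$. Hence $z|E$ has the same law for $\CInd_{HM}^G(c')$ as for $\CInd_H^G(c)$. The function of $z|D$ that defines $\phi$ therefore defines an observable $\psi$ for this finite action, and $\psi^F$ has the same law as $\phi^F$.
\end{proof}

\begin{remark}\label{rem:md}
The hypotheses of \cite[Theorem 1.4]{BTD13} are different. There $H$ is normal, $G/H$ is amenable and residually finite, and each finite-index normal subgroup of $H$ contains some $G'\vartriangleleft G$ of finite index in $H$. Theorem \ref{thm:md} covers this case when the quotients $G/G'$ are residually finite. In general, \cite{BTD13} quotes from \cite[section 4]{Ke12} that $\CInd_H^G(a|H)$ is a limit of finite actions when $H$ has MD, a statement we do not reprove. Given that statement, take for $b$ a free inverse limit of finite actions of $G/H$. Then $\CInd_H^G(a|H)\times b_G$ is a limit of finite actions, and by Theorem \ref{thm:main} so is $a$.
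\end{remark}

\section{A substitute for the Rohlin Lemma}\label{sec:J}

The following statement is the one that \cite[Theorem 3.1]{BTD13} extracts from the Rohlin Lemma. We prove it from scratch.

\begin{thm}\label{thm:J}
Let $Q\cc(Y,\nu)$ be a free p.m.p. action of an amenable group, let $F\subset Q$ be finite and let $0<\epsilon<1$. Then some measurable $J:Y\to Q$ satisfies
$$\nu(\{y\in Y:~J(fy)=fJ(y)\textrm{ for all }f\in F\})\ge1-\epsilon .$$
\end{thm}

\begin{proof}
We may assume $e\in F$. For a nonempty finite $K\subset Q$ put
$$I=\bigcap_{f\in F}f^{-1}K,\qquad L=\bigcup_{f\in F}f^{-1}K .$$
Since $K\subset L$ and $L\setminus I\subset\bigcup_{f\in F}(K\triangle f^{-1}K)$, F\o lner's condition lets us choose $K$ with $|I|/|L|\ge1-\epsilon/2$.

Identify $Y$ with a Borel subset of $[0,1)$, and give $y$ the {\em color} $\lfloor ny\rfloor$. By freeness, for almost every $y$ the points $t^{-1}y$ $(t\in L)$ are distinct, so they have distinct colors for all large $n$. Fix $n$ such that the set $Y_1$ of those $y$ for which these colors are distinct has measure at least $1-\epsilon/2$.

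For each linear ordering $\pi$ of the $n$ colors, define a measurable map by
$$J_\pi(y)=\textrm{the $k\in K$ for which $k^{-1}y$ has the $\pi$-least color,}$$
breaking ties by a fixed enumeration of $K$.

Fix $y\in Y_1$, and let $m$ be the unique element of $L$ for which $m^{-1}y$ has the $\pi$-least color. Suppose $m\in I$, and let $f\in F$. As $k$ runs over $K$, the point $k^{-1}(fy)$ runs over the points $t^{-1}y$ with $t=f^{-1}k\in f^{-1}K$. Since $m\in f^{-1}K\subset L$, the least color occurs only at $f^{-1}k=m$. Thus $J_\pi(fy)=fm$. The case $f=e$ gives $J_\pi(y)=m$, and so
\begin{equation}\label{eq:good}
J_\pi(fy)=fJ_\pi(y)\quad\textrm{for all }f\in F .
\end{equation}

Now choose $\pi$ uniformly at random. For each $y\in Y_1$ the element $m$ is uniform on $L$ by symmetry, so (\ref{eq:good}) holds with probability at least $|I|/|L|$. The expected measure of the set of $y$ satisfying (\ref{eq:good}) is therefore at least $\nu(Y_1)|I|/|L|\ge1-\epsilon$. Take $J=J_\pi$ for an ordering $\pi$ that does at least as well as the average.
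\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $a$, $b$ and $\CInd_H^G(a|H)$ act on $(X,\mu)$, $(Y,\nu)$ and $(Z,\zeta)$ respectively, and abbreviate $b_G(f)y$ to $fy$. For $z\in Z$ and a coset $t=gH$, put
$$z_t=a(g)z(g)\in X .$$
This does not depend on the representative $g$, because $a(gh)z(gh)=a(g)z(g)$ for $h\in H$. Each map $z\mapsto z_t$ sends $\zeta$ to $\mu$, and for $f\in G$,
\begin{equation}\label{eq:equiv}
(fz)_{ft}=a(fg)(fz)(fg)=a(f)a(g)z(g)=a(f)z_t .
\end{equation}

Fix an observable $\phi$ on $X$, a finite $F\subset G$ and $0<\epsilon<1$. Theorem \ref{thm:J}, applied to the image of $F$ in $Q=G/H$, gives a measurable $J:Y\to G/H$ and a set $Y_0$ with $\nu(Y_0)\ge1-\epsilon$ on which $J(fy)=fJ(y)$ for all $f\in F$. Define
$$S:Z\times Y\to X,\qquad S(z,y)=z_{J(y)} .$$
For each fixed $y$ this map sends $\zeta$ to $\mu$, so $S_*(\zeta\times\nu)=\mu$ by Fubini's theorem. By (\ref{eq:equiv}), $S(fz,fy)=a(f)S(z,y)$ whenever $y\in Y_0$ and $f\in F$. The observable $\psi=\phi\circ S$ therefore satisfies $\psi^F=\phi^F\circ S$ on $Z\times Y_0$. Since $\phi^F\circ S$ has law $\phi^F_*\mu$, we conclude that
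$$\|\phi^F_*\mu-\psi^F_*(\zeta\times\nu)\|_1\le2\nu(Y\setminus Y_0)\le2\epsilon .$$
This proves Theorem \ref{thm:main}. \qed

\section{Non-normal subgroups and proof of Theorem \ref{thm:coam}}

Let $Y=[0,1]^{G/H}$ with the product measure $\nu$, and let $s$ be the shift action $(fy)(t)=y(f^{-1}t)$ of $G$. A point in the space of $\CInd_H^G((a\times\tau_G)|H)$ is a pair consisting of a point of $Z$ and a function $G\to[0,1]$ that is constant on each coset $gH$. Thus
$$\CInd_H^G((a\times\tau_G)|H)\cong\CInd_H^G(a|H)\times s .$$
Section \ref{sec:main} used normality only to obtain $J$ and $Y_0$, so it suffices to construct these for $s$. No coloring is needed, because the coordinates of $y$ already order the cosets at random.

Given a finite $F\subset G$ containing $e$ and $0<\epsilon<1$, choose a nonempty finite $K\subset G/H$ for which $I=\bigcap_{f\in F}f^{-1}K$ and $L=\bigcup_{f\in F}f^{-1}K$ satisfy $|I|/|L|\ge1-\epsilon$. Almost every $y$ is injective. For such $y$, let $J(y)$ be the point of $K$ at which $y$ is smallest, and let $m(y)$ be the point of $L$ at which $y$ is smallest. By symmetry $m(y)$ is uniform on $L$, so $Y_0=\{y:~m(y)\in I\}$ has measure at least $1-\epsilon$. If $y\in Y_0$ and $f\in F$, then $(fy)(k)=y(f^{-1}k)$ is minimized over $k\in K$ at $k=fm(y)$. Hence $J(fy)=fm(y)=fJ(y)$, and the argument of section \ref{sec:main} completes the proof of Theorem \ref{thm:coam}. \qed

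\end{document}
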